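\documentclass[12pt]{iopart}
\usepackage{iopams}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\A{{\cal A}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\OO{{\cal O}}
\def\vol{{\rm vol}}
\def\re{{\rm Re}\,}
\def\trace{{\rm tr}\,}
\def\proof{\noindent{\em Proof.} }
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Convective motions with no influence on the exterior]
{Convective motions of a perfect fluid with no influence on the exterior of isolated bodies in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convective motions inside a stationary and axially symmetric body are known not to enter the boundary data for its vacuum exterior. That result leaves the matter unspecified, and in a definite matter model the motions are expected to act on the exterior indirectly. Here it is proven that this indirect influence can also be made to vanish exactly, for a perfect fluid with any prescribed analytic equation of state with thermal expansion. Every analytic non-convective star can be modified inside an arbitrarily thin torus so that the fluid circulates in the meridional planes, at speeds as close to that of light as desired, while nothing changes outside the torus. The new solutions violate the circularity condition. They contain contact discontinuities, but no surface layers. It also follows that there are ideal gas stars with an exactly Schwarzschild exterior which are convective in all but an arbitrarily small fraction of their volume.
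\end{abstract}

\section{Introduction}
A global model of an isolated body in equilibrium in General Relativity consists of an interior region with matter, matched to an asymptotically flat vacuum exterior. Both regions are usually taken to be stationary and axially symmetric, so that an Abelian group of isometries $G_2$ acts on timelike surfaces. In the exterior this action is orthogonally transitive \cite{papapetrou}. In the interior that property, the circularity condition, is a further assumption, which for a perfect fluid means that there is no meridional flow \cite{carter}. Such a flow will be called convective.

Mars and Senovilla \cite{MS} proved that a circular interior determines its exterior uniquely, once the identification of the two boundaries is fixed. Vera \cite{vera} removed the circularity assumption. He showed that the non-circular terms of the interior metric have to vanish on the surface of the body, and that they enter no other matching condition. Later work on charged bodies \cite{vera2} and on the existence of the exterior in perturbation theory \cite{MMV} builds on this. As observed in \cite{vera}, one may then add convective terms to an interior metric and keep its exterior. The matter, however, is whatever the new Einstein tensor happens to describe, and a perfect fluid will in general cease to be one. Indeed, \cite{vera} warns that a matter model will couple the convective terms to the rest, and thereby affect the shape of the body and its exterior field.

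The available fluid models agree with that warning. Meridional flows deform Newtonian stars \cite{FE}, and also the barotropic relativistic stars computed in \cite{BSM} with the formalism of \cite{GB} (see \cite{IS} for a perturbative treatment). The existence theorems for rotating stars \cite{heilig,makino} concern circular flows, and no existence proof for a convective one seems to have appeared. Non-spherical sources of the Schwarzschild field are given in \cite{HH}, but they are static and have anisotropic pressures.

In this paper it is shown that a {\em perfect fluid with a prescribed equation of state} admits convective motions with no influence on the exterior, either direct or indirect. A thin convective ring is inserted in a given non-convective star, and the full Einstein--Euler equations are solved with no change at all outside the ring. Neither the field nor the rotation of the star has to be weak, and the convective speed can be close to that of light. Alternatively, a static star can be almost filled with slow rings. Thus the non-uniqueness found in \cite{vera} holds within the usual model of stellar matter, and the existence of asymptotically flat non-circular perfect fluid bodies follows as well.

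The closest earlier constructions concern the non-relativistic incompressible Euler equations without gravity. Steady flows supported in a thin torus were found by Gavrilov \cite{gavrilov} (see also \cite{CLV,EF}), and piecewise smooth ones were obtained in \cite{DEP} by perturbing a plane radial vortex. A radial vortex is the starting point here too. The new difficulty is that the ring gravitates, so that infinitely many moments of its field have to be cancelled. This will be done by a core in which two portions of the fluid rotate differently under the same pressure gradient. Two further ideas are borrowed. Localised deformations of the metric are found modulo finitely many obstructions, which are removed with free parameters, as in \cite{corvino}. Also, some equations are at first solved only up to multipliers, which the Bianchi identity then forces to vanish, as in \cite{ABS}.

\section{The field equations for a general fluid interior}
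Away from the axis the metric can be written as
\be
g=\gamma_{ab}\,\rmd x^a\rmd x^b+G_{AB}\,e^Ae^B,\qquad e^A=\rmd y^A+\A^A,
\label{metric}
\ee
with $a,b=1,2$ and $A,B=0,3$. The Killing vectors are $\xi_A=\partial/\partial y^A$, and $\gamma$, $G$ and the one-forms $\A^A$ live on the surface of orbits, with coordinates $x^a$. Let $D_a$, $R_\gamma$, $\vol$ and $*$ be the connection, scalar curvature, area form and Hodge dual of $\gamma$, and put $\alpha=\sqrt{-\det G}$. The twist scalars $c_A$ are defined by
\be
\rmd\A^A=\alpha^{-1}G^{AB}c_B\,\vol .
\label{twist}
\ee
Up to sign they are the duals of $\xi_0\wedge\xi_3\wedge\rmd\xi_A$, so circularity means $c_A=0$. In the cobasis $\{\rmd x^a,e^A\}$ the Ricci tensor has the standard form (cf.\ \cite{geroch})
\begin{eqnarray}
\fl R_{AB}=-\frac{1}{2\alpha}G_{AC}D^a\!\left(\alpha G^{CD}D_aG_{DB}\right)+\frac{c_Ac_B}{2\alpha^2},\qquad
R_{Aa}\rmd x^a=-\frac{1}{2\alpha}*\rmd c_A,\label{ric1}\\
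\fl R_{ab}=\left(\frac{R_\gamma}{2}-\frac{G^{AB}c_Ac_B}{2\alpha^2}\right)\gamma_{ab}-D_aD_b\ln\alpha
-\frac14\trace\!\left(G^{-1}\partial_aG\,G^{-1}\partial_bG\right).\label{ric2}
\end{eqnarray}
The components $S_{ab}$ of the Einstein tensor contain second derivatives only through $\gamma_{ab}D^cD_c\ln\alpha-D_aD_b\ln\alpha$. Hence $S_{ab}\nu^b$ is continuous across a curve with normal $\nu$ whenever $\gamma$ and $G$ are $C^1$ and $c_A$ is continuous. An invariant symmetric tensor $T$ is divergence free if and only if
\be
\fl D_a(\alpha T^a{}_A)=0,\qquad
\alpha^{-1}D_a(\alpha T^a{}_b)=\frac12T^{AB}\partial_bG_{AB}+T^a{}_A(\rmd\A^A)_{ba}.
\label{div}
\ee

The equation of state is given by the enthalpy per particle $h(p,s)>0$, an analytic function of the pressure and the specific entropy on some open set. The particle density is $n=1/\partial_ph>0$, and $w=nh$ is the sum of the energy density and the pressure. The only further assumption is {\em thermal expansion}, $\partial_sw\neq0$. The values of $(p,w)$ then fill an open set $\OO$, on which $s$ is locally an analytic function. For an ideal gas with adiabatic index $\Gamma>1$, for instance, $\OO=\{p>0,\ w>\Gamma p/(\Gamma-1)\}$.

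A {\em solution} is a $G_2$-invariant solution of
\be
S=T\equiv w\,u\otimes u+p\,g,\qquad \nabla\cdot(nu)=0,\qquad u(s)=0.
\label{EE}
\ee
A {\em piecewise $C^j$ solution} has a $C^1$ metric and satisfies (\ref{EE}) away from finitely many disjoint invariant hypersurfaces of class $C^j$. All fields are $C^j$ up to these hypersurfaces from either side, $u$ is tangent to them, and $p$ is continuous. The matching conditions therefore hold, and (\ref{EE}) is valid in the sense of distributions, with the last equation written as $\nabla\cdot(nsu)=0$. The {\em convective speed} $V_c$ is defined by $\gamma^{ab}u_au_b=V_c^2/(1-V_c^2)$.

Only two kinds of flow will be needed.
\\
(a) {\em Flows along the orbits.} If $u_a=0$, put $\Theta^{AB}=wu^Au^B$. Particles and entropy are trivially conserved, and by (\ref{div}) the fluid equations reduce to
\be
\rmd p=\frac12\Theta^{AB}\rmd G_{AB},\qquad \det\Theta=0 .
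\label{flowa}
\ee
Conversely, a positive semidefinite solution $\Theta$ of (\ref{flowa}) with $(p,-G_{AB}\Theta^{AB})\in\OO$ defines such a flow. The equations $S_{Aa}=T_{Aa}$ say that the $c_A$ are constant. Circular solutions are of this kind.
\\
(b) {\em Isentropic potential flows.} If $s$ is constant, the one-form $hu$ is closed and $\nabla\cdot(nu)=0$, then $\nabla\cdot T=0$, because $\rmd p=n\,\rmd h$. Write $hu=E_Ae^A+\sigma$, with constants $E_A$ and $\sigma=\sigma_a\rmd x^a$. The fluid equations become
\be
\fl h^2=-G^{AB}E_AE_B-|\sigma|^2,\qquad \rmd\sigma=-E_A\rmd\A^A,\qquad \rmd(\alpha nh^{-1}*\sigma)=0,
\label{flowb}
\ee
where $p$ and $n$ are analytic functions of $h$. In terms of the stream function $\psi$, the equations $S_{Aa}=T_{Aa}$ read
\be
\rmd c_A=2E_A\rmd\psi,\qquad \rmd\psi=\alpha nh^{-1}*\sigma .
\label{stream}
\ee

\subsection{Interiors that admit a convective ring}
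Let $x_0$ be a point off the axis in a circular solution. Consider the linear map from symmetric matrices to covectors
\[
L\Theta=\frac12\Theta^{AB}\rmd G_{AB}|_{x_0},
\]
and let $p_0$ and $\Theta_0$ be the values of $p$ and $\Theta$ at $x_0$. The point will be called {\em admissible} if the solution is analytic near it and the following two conditions hold.
\begin{itemize}
\item[(A1)] $L$ is onto, and its kernel is spanned by a matrix $K$ with $\det K<0$.
\item[(A2)] Let $0$ and $t_1$ be the two roots, possibly equal, of $\det(\Theta_0+tK)$, and put $\Theta_1=\Theta_0+t_1K$. Then $(p_0,-G_{AB}\Theta_1^{AB})\in\OO$.
\end{itemize}
By (\ref{flowa}), $\Theta_1$ is the other state of rotation which the same pressure gradient can support, and (A2) asks that the equation of state allow it.

\begin{theorem}
Let $x_0$ be an admissible point of a circular solution, $j\geq2$ and $0<V<1$. There is $r_2\in(0,1)$ such that, for every small enough $\varepsilon>0$, there exists a piecewise $C^j$ solution with the same manifold, group and equation of state, and with the following properties.
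\begin{itemize}
\item[(i)] The metric and the fluid are the original ones outside a solid torus, whose section is bounded by a curve at distance $\varepsilon+O(\varepsilon^2)$ from $x_0$. The difference of the two metrics is $O(\varepsilon)$ in $C^1$, and its second derivatives are $O(1)$.
\item[(ii)] Between that curve and another one at distance $r_2\varepsilon+O(\varepsilon^2)$ from $x_0$ one has $V_c\geq V-O(\varepsilon)$, and the $c_A$ do not vanish identically there.
\end{itemize}
Given $\delta>0$, one can take $r_2<\delta$ if $V$ is small enough.
\end{theorem}

The proof occupies section \ref{ring}. Admissible points are present in every star, in the following sense.

\begin{corollary}
Consider a circular perfect fluid body which meets a regular axis, with $p>0$ inside and $p=0$ on the surface. Assume that the interior is smooth, and analytic off the axis. Then for every $V<1$ there is a non-circular body with the same equation of state, surface and exterior, in which $V_c>V$ on an open set.
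\end{corollary}

\proof Write $G=-N^2\rmd t^2+R^2(\rmd\phi-\omega\,\rmd t)^2$. In the orthonormal frame adapted to this form,
\be
L\Theta=-\Theta^{00}\frac{\rmd N}{N}+\Theta^{33}\frac{\rmd R}{R}-\Theta^{03}\frac{R}{N}\rmd\omega .
\label{Lframe}
\ee
Near a regular axis, $N>0$, $\omega$ and $p$ are smooth functions of $R^2$ and of a coordinate $z$ along the axis, while $\Theta_0^{03}=O(R)$ and $\Theta_0^{33}=O(R^2)$. There is an interior point of the axis with $\partial_zp\neq0$, and there $\partial_zN\neq0$ by (\ref{flowa}). Near that point $L$ is onto, and its kernel is spanned by a matrix with $K^{03}=1$, $K^{00}=O(R)$ and $K^{33}=O(R^2)$. Hence $\det K\to-1$ and $t_1=O(R)$ as $R\to0$. Since $\OO$ is open, all nearby points off the axis are admissible. The theorem is now applied with a speed larger than $V$. \qed

\begin{corollary}
Consider an analytic static spherical star with $\rmd p\neq0$ away from the centre, and let $\delta>0$. There is a non-circular body with the same equation of state, surface and Schwarzschild exterior, in which $V_c>0$ outside a fraction $\delta$ of the volume.
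\end{corollary}

\proof Here $\omega=0$ and $\Theta_0={\rm diag}(w,0)$. Off the axis and the equatorial plane $\rmd N\wedge\rmd R\neq0$. By (\ref{Lframe}), $L$ is then onto, $K$ is off-diagonal and $t_1=0$. So almost every point is admissible. About each such point the theorem gives arbitrarily small, nearly round sections in which the non-convective fraction is less than $\delta/2$. By Vitali's covering theorem, finitely many disjoint ones account for all but a fraction $\delta/2$ of the volume. By (i) the corresponding rings can be inserted simultaneously. \qed

An explicit example is the constant density Schwarzschild interior. It is an ideal gas star as long as its central pressure is less than $\Gamma-1$ times its energy density.

\section{The matching of a convective ring}
\label{ring}
The section of the ring is built from the outside inwards, and has four parts. Two layers of kind (b), which circulate in opposite senses, surround an outer and an inner core of kind (a). The first three parts are obtained from Cauchy problems. The inner core closes the solution regularly, and is obtained from a free boundary problem.

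\subsection{Rescaling the equations}
Choose the $\xi_A$ so that $G={\rm diag}(-1,1)$ and $u=\xi_0$ at $x_0$, and the $y^A$ so that the given solution has $\A^A=0$ nearby. Take isothermal coordinates centred at $x_0$ with $\gamma=(1+O(|x|^2))I$, where $I$ is the identity matrix. The covector $L(G^{-1})$ is not zero, since otherwise $\Theta_1={\rm diag}(0,w)$, which violates (A2). After a rotation, the components of $L$ satisfy $L_1(G^{-1})=\ell\neq0$ and $L_2(G^{-1})=0$. Fix a linear form $M$ on symmetric matrices with $M(G^{-1})=0$ and $M(K)=1$. Then $\{L_1,L_2,M\}$ and $\{{\rm tr},L_2,M\}$ are both bases of linear forms. Here traces are taken, and indices moved, with $G(x_0)$.

Now divide all four coordinates by $\varepsilon$ and the metric by $\varepsilon^2$, and put $\zeta=x^1+\rmi x^2=r\rme^{\rmi\theta}$. Einstein's equations become
\[
\E\equiv\varepsilon^{-2}S-T=0,
\]
and the fluid equations are unchanged. With $\gamma_0$ and $G_0$ the given fields, a solution is sought in the form
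\be
\gamma=\gamma_0(\varepsilon x)+\varepsilon^2k,\qquad G=G_0(\varepsilon x)+\varepsilon^2v,\qquad c_A=\varepsilon^2b_A .
\label{ansatz}
\ee
The equations $\E_{Aa}=0$ are solved by $\rmd b_A=0$ for flows (a), and by $\rmd b_A=2E_A\rmd\psi$ for flows (b). This is always assumed below, with $b_A$ continuous and zero outside the ring.

The Einstein tensor of the rescaled given metric is $\varepsilon^2$ times its energy-momentum tensor. Therefore $\varepsilon^{-2}S$ is an analytic function of $\varepsilon$, $\varepsilon x$, and $k,v,b$ and their derivatives, also at $\varepsilon=0$. There (\ref{ric1}) and (\ref{ric2}) give
\[
\fl \varepsilon^{-2}S_{aa}=(T_0)_{aa}+\frac12\Delta\trace v,\qquad
\varepsilon^{-2}S^{AB}=T_0^{AB}-\frac12\Delta v^{AB}+G^{AB}\Big(\frac12\Delta\trace v-\D k\Big),
\]
where $T_0$ is the given tensor at $x_0$, $\Delta$ is the flat Laplacian and $\D k=\frac12(\partial_a\partial_bk_{ab}-\Delta k_{aa})$. Note that $\D(fI)=-\frac12\Delta f$. The pair $(k,v)$ is equivalent to $z=(z_0,z_1,z_2,z_3)$, where
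\[
\fl z_0=\frac12\trace v,\qquad z_1=-\ell k+(L_1v-\ell\,\trace v)I,\qquad z_2=-\frac12L_2v,\qquad z_3=-\frac12Mv .
\]
With $L$ and $M$ acting on the components $AB$, one has at $\varepsilon=0$
\be
\begin{array}{ll}
\E_{aa}=\Delta z_0-(T-T_0)_{aa},\qquad & L_1\E=\D z_1-L_1(T-T_0),\\
L_2\E=\Delta z_2-L_2(T-T_0),\qquad & M\E=\Delta z_3-M(T-T_0).
\end{array}
\label{limit}
\ee

Finally, the $\A^A$ must vanish outside the ring. By (\ref{twist}) this requires
\be
J^A\equiv\int\alpha^{-1}G^{AB}b_B\,\vol=0 .
\label{J}
\ee

\subsection{Solving inwards from a matching hypersurface}
\label{inwards}
Suppose that all the equations hold on the outer side of a closed analytic curve, to which the flow is tangent. On the inner side take $k=mI$ and a flow of kind (a) or (b), also tangent to the curve. Let $p$ be continuous and $m$ and $v$ be $C^1$ across the curve, and impose the {\em main equations}
\be
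\E^{AB}=0,\qquad \gamma^{ab}\E_{ab}=0 .
\label{main}
\ee
These contain second derivatives only through $\Delta m$ and $\Delta v$. By (\ref{limit}) they can be solved for these Laplacians when $\varepsilon$ is small.

The remaining equations follow from (\ref{main}). The Bianchi identity and (\ref{div}) show that $\alpha\E_{ab}$ is trace free and divergence free, so $\alpha(\E_{11}-\rmi\E_{12})$ is holomorphic in $\zeta$. On the curve $\E_{ab}\nu^b=0$, because $S_{ab}\nu^b$ and $T_{ab}\nu^b=p\nu_a$ are continuous. Thus that holomorphic function vanishes on the curve, and hence identically.

The Cauchy problems have to be solved across annuli which are not thin. This is possible because they are close to radial ones. Let $\lambda$ stand for finitely many small parameters, including $\varepsilon$. A function of $(r,\theta,\lambda)$, periodic in $\theta$, will be called {\em almost radial} on a compact interval of radii if it is independent of $\theta$ at $\lambda=0$ and has the following property. For every $\Lambda>0$ it is holomorphic for $|{\rm Im}\,\theta|<\Lambda$, for $r$ in a complex neighbourhood of the interval independent of $\Lambda$, and for $\lambda$ in a neighbourhood of $0$ which may depend on $\Lambda$. Analytic functions of $\varepsilon x$ are almost radial, and the class is preserved by differentiation, analytic operations and the implicit function theorem.

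\begin{lemma}
\label{CK}
Suppose that $\partial_rU=F(r,\theta,\lambda,U,\partial_\theta U)$ has at $\lambda=0$ a solution $U_0(r)$ on a compact interval. Let $F$ be almost radial, and holomorphic in its last two arguments in a fixed neighbourhood of $(U_0(r),0)$. Give almost radial data, equal to $U_0$ at $\lambda=0$, on an almost radial curve $r=R(\theta,\lambda)$ with $R(\theta,0)$ in the interval. Then the analytic solution exists and is almost radial on the whole interval.
\end{lemma}

\proof Replacing $r$ by $r-R(\theta,\lambda)+R(\theta,0)$, solving again for $\partial_rU$ and subtracting $U_0$, one may assume that the curve is a circle and that $U_0=0$. The Cauchy--Kovalevskaya theorem, proven by majorants \cite{john}, gives numbers $\tau,\tau'>0$ with this property. Holomorphic data at $r=r_0$ which are smaller than $\tau'$ for $|\theta-\theta_0|<1$ have a unique holomorphic solution for $|r-r_0|,|\theta-\theta_0|<\tau$, and it is holomorphic in $\lambda$. The two numbers depend only on a bound for $F$ on polydiscs of a fixed size.

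At $\lambda=0$ such a bound is uniform in $r_0$ and in complex $\theta_0$. Increased by one, it persists on any given strip for small $\lambda$. So $\tau$ and $\tau'$ are independent of $r_0$, $\theta_0$ and $\Lambda$. The local solutions patch together by uniqueness. One step thus advances $r$ by $\tau/2$ and lowers $\Lambda$ by at most $2$. The solution vanishes at $\lambda=0$, so after shrinking the range of $\lambda$ the step can be repeated. The number of steps needed does not depend on $\Lambda$, which was arbitrary. \qed

The main equations take the required form when the first derivatives of $m$ and $v$ are included in $U$. For flows (b) one adds $\psi$ and the polar components of $\sigma$. Near a flow with $\sigma_r=0$, equations (\ref{flowb}) can be solved for $\partial_r\sigma_\theta$ and $\partial_r\sigma_r$, whatever the speed. The function $\psi$ is evolved with the radial component of (\ref{stream}), starting from zero. The angular component then holds as well, since $\alpha nh^{-1}*\sigma$ is closed and vanishes along the initial curve.

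\subsection{The convective layers}
The outer boundary of the ring is taken to be
\[
\Sigma_0:\quad r=1+\re(\mu\,\rme^{2\rmi\theta}),
\]
with $\mu$ a small complex parameter. Both layers have the entropy $s_0=s(x_0)$. Put $E=h(p_0,s_0)/\sqrt{1-V^2}$.

The first layer has $E_A=E^{(1)}_A\equiv E(-1,0)$. On $\Sigma_0$, $\sigma$ is tangent and anticlockwise, and its length is fixed by (\ref{flowb}) and the continuity of $p$. The stream function grows inwards, and the layer ends at the streamline $\Sigma_1$ on which $\psi=q_1$. The second layer has $E_A=E_A^{(2)}\equiv E(-\cosh\beta,\sinh\beta)$. It starts at $\Sigma_1$ in the same way, but clockwise, and ends at the streamline $\Sigma_2$ on which its own stream function equals $-(q-q_1)$. The number $q_1$ and a reference value $q_*$ of $q$ are fixed below, and $\lambda=(\varepsilon,\mu,q-q_*,\beta)$, with $\mu$ counted as two real parameters.

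For $\varepsilon=\mu=0$ the flow is the plane vortex
\be
\sigma=\pm EV\rmd\theta,\qquad h=E\sqrt{1-V^2/r^2},\qquad V_c=V/r ,
\label{vortex}
\ee
and $m$ and $v$ follow from (\ref{limit}) by quadratures. Lemma \ref{CK} therefore provides both layers for small $\lambda$, as long as (\ref{vortex}) stays within the range of the equation of state.

Still for $\varepsilon=\mu=0$, let $r_2=r(q)$ and $p_2$ be the radius of $\Sigma_2$ and the pressure there. Define $\bar\Theta(q,\beta)$ by
\be
\int_{r_2<r<1}T^{AB}\rmd^2x+\pi r_2^2\left(\bar\Theta^{AB}+p_2G^{AB}\right)=\pi T_0^{AB}.
\label{mean}
\ee
This is the mean value of $\Theta$ which the core needs in order to compensate for the layers.

\begin{lemma}
\label{pressure}
The pressure on $\Sigma_2$ is
\be
p=p_2+\varepsilon\,(L\bar\Theta)\cdot x+\re\!\left(B(q)\,\mu\,\rme^{2\rmi\theta}\right)+O(\varepsilon^2+|\mu|^2),
\label{pin}
\ee
where $x=r_2(\cos\theta,\sin\theta)$, and $B$ is an analytic function of $q$ alone, with isolated zeros.
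\end{lemma}

\proof To first order in $\varepsilon$ the flow does not feel $k$, $v$ or $b$, and $\gamma$ is Euclidean. The first variation of $p|_{\Sigma_2}$ is thus linear in $\mu$ and in the covectors $\rmd p$ and $\rmd G_{AB}$ of the given solution at $x_0$. This linear map commutes with rotations. Hence (\ref{pin}) holds with some covector $f$ in place of $L\bar\Theta$.

To find $f$, put $\mu=0$. By (\ref{div}), $\partial_a(\alpha T_{ab})=\varepsilon L_bT+O(\varepsilon^2)$, so that
\[
\oint_{\Sigma_0}\alpha p\,\nu-\oint_{\Sigma_2}\alpha p\,\nu=\varepsilon L\int_{r_2<r<1}T\,\rmd^2x+O(\varepsilon^2).
\]
To first order, the first integral is $\varepsilon\pi LT_0$, by the same identity for the given solution on the unit disc. The second is $\varepsilon\pi r_2^2[f+p_2L(G^{-1})]$, because $\alpha=1+\varepsilon L(G^{-1})\cdot x+O(\varepsilon^2)$. Comparison with (\ref{mean}) gives $f=L\bar\Theta$.

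To study $B$, put $\varepsilon=0$. The second layer is then the analytic continuation of the first with $\sigma$ reversed. So $p|_{\Sigma_2}$ is the pressure on the streamline $\psi=q$ of a single potential flow, and $B$ is analytic in $q$, down to $q=0$, by lemma \ref{CK}. On $\Sigma_0$, Euler's equation says that the normal derivative of $p$ is $wu_au_a$ times the curvature of $\Sigma_0$. Since $|\rmd\psi|=n\sqrt{u_au_a}$ and $|\sigma|=EV$ there,
\[
\partial_qp|_{q=0}=-EV\left[1+3\,\re(\mu\,\rme^{2\rmi\theta})+O(|\mu|^2)\right].
\]
Thus $B'(0)=-3EV\neq0$. \qed

The reference values can now be chosen. For $\beta=0$, (\ref{mean}) gives $\bar\Theta^{03}=0$ and
\be
\pi r_2^2\,\bar\Theta^{33}=\pi r_2^2(p_0-p_2)+\int_{r_2<r<1}(p_0-p)\,\rmd^2x>0,
\label{positive}
\ee
because the pressure in (\ref{vortex}) decreases inwards. Moreover $(p_2,\bar\Theta)\to(p_0,\Theta_0)$ in two limits: as $r_2\to1$ with $V$ fixed, and as $V\to0$, uniformly for $\delta/2\leq r_2\leq\delta<1$. Near either limit, $\bar\Theta$ is positive definite.

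Since $\det K<0$, the polynomial $\det(\bar\Theta+tK)$ then has two simple roots of opposite signs. They give positive semidefinite matrices $\Theta_*^\pm$ of rank one with
\be
L\Theta_*^\pm=L\bar\Theta,\qquad \bar\Theta=(1-t_*)\Theta_*^++t_*\Theta_*^-,\qquad 0<t_*<1 .
\label{split}
\ee
In either limit this pair tends to the pair $\{\Theta_0,\Theta_1\}$. By (A2), both states are therefore allowed by the equation of state at the pressure $p_2$, for a whole interval of values of $r_2$. Fix $r_2=r(q_*)$ in that interval with $B(q_*)\neq0$. The second limit accounts for the last sentence of the theorem.

In the core $b_A$ will be constant. At $\varepsilon=\mu=0$, an integration by parts in (\ref{J}) then gives
\be
G_{AB}J^B=2\pi E^{(1)}_A\int_0^{q_1}r(q')^2\rmd q'-2\pi E_A^{(2)}\int_{q_1}^{q}r(q')^2\rmd q' .
\label{J0}
\ee
Fix $q_1\in(0,q_*)$ so that the two integrals agree for $q=q_*$. Then $J=0$ at $\lambda=0$, and $\partial J/\partial q$ and $\partial J/\partial\beta$ are linearly independent there.

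\subsection{The outer core}
From now on $\mu=\varepsilon\mu_1$ and $\lambda=(\varepsilon,\mu_1,q-q_*,\beta)$. In the core write $p=p_2+\varepsilon P$, so that (\ref{flowa}) reads
\be
\partial_aP=\frac12\Theta^{AB}\left[(\partial_aG_{0\,AB})(\varepsilon x)+\varepsilon\,\partial_av_{AB}\right],\qquad\det\Theta=0 .
\label{core}
\ee
The roots leading to (\ref{split}) are simple. So for small $\varepsilon$, and $\rmd P$ near $L\bar\Theta$, equations (\ref{core}) have two solutions $\Theta^\pm$ near $\Theta^\pm_*$, which are analytic functions of $\rmd P$ and of the square bracket. With either of them the fluid equations hold identically, and $P$ is a free function.

The outer core has $\Theta=\Theta^+$ and
\be
P=(L\bar\Theta)\cdot x+r_2^{-2}\,\re(B\mu_1\zeta^2)+P_1(\theta,\lambda),
\label{Phat}
\ee
where $P_1$ makes the pressure continuous at $\Sigma_2$. By lemma \ref{pressure}, $P_1$ is almost radial and vanishes at $\varepsilon=0$. The Cartesian components of $\rmd P$ are almost radial too. Let $r_3=\sqrt{t_*}\,r(q_*)$. By subsection \ref{inwards}, all the equations can be solved from $\Sigma_2$ down to $r=r_3/4$.

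Let $\chi(r)$ be a smooth cut-off function, equal to $0$ for $r\leq r_3/3$ and to $1$ for $r\geq r_3/2$. Multiplying $z$ and $P_1$ by $\chi$ gives fields $\hat z$ and $\hat P$ on the whole core, smooth in $x$ and $\lambda$, which solve the equations for $r\geq r_3/2$.

At $\lambda=0$ the solution can be closed by changing from $\Theta_*^+$ to $\Theta_*^-$ in the disc $\Omega=\{r<r_3\}$. Indeed, $(T-T_0)^{AB}$ then has zero integral, by (\ref{mean}) and (\ref{split}). So does $(T-T_0)_{aa}$, because $(T-T_0)_{ab}$ is divergence free and compactly supported. The four sources in (\ref{limit}) are thus radial with zero integral, and the main equations have a radial $C^1$ solution $z_*$, with $k=mI$, supported in the unit disc. For $r\geq r_3$ it is the solution already constructed.

The difference $\tilde z_*=z_*-\hat z$ is smooth on $\overline\Omega$ and has zero Cauchy data on $\partial\Omega$. Since $L\Theta_*^+=L\Theta_*^-$, only its last component is non-zero near $\partial\Omega$, and
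\be
\partial_r^2\tilde z_{*3}|_{\partial\Omega}=-\kappa,\qquad \kappa\equiv M(\Theta_*^+-\Theta_*^-)\neq0 .
\label{jump}
\ee

\subsection{The inner core}
Let $\C^i$ denote the H\"older space $C^{i,1/2}$, on $\overline\Omega$ or on $\partial\Omega$. The following fact will be used repeatedly:
\be
f\in\C^i\mbox{ harmonic},\ i\geq1\quad\Longrightarrow\quad (r_3^2-r^2)f\in\C^{i+1},
\label{gain}
\ee
with a bound on the norm. It follows from the Schauder theory of the Dirichlet problem \cite{GT}, since the product vanishes on $\partial\Omega$ and has Laplacian $-4(f+r\partial_rf)\in\C^{i-1}$.

The boundary of the inner core will be $r=r_3+\varrho(\theta)$, with $\varrho\in\C^{j+1}$ small. Extend $\varrho$ harmonically to $\Omega$, and let $\Phi={\rm id}+X$ with $X=\chi\varrho\,\partial_r$. On $\Phi(\Omega)$ put
\[
z=\hat z+\tilde z\circ\Phi^{-1},\qquad P=\hat P+\tilde P\circ\Phi^{-1},\qquad\Theta=\Theta^- .
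\]
Here $\tilde z\in\C^{j+2}$ has zero Cauchy data and $\tilde P\in\C^{j+1}$ vanishes on $\partial\Omega$, so that the matching to the outer core is built in. The symmetric tensor $k$ need no longer be a multiple of $I$.

Introduce also two multipliers: a harmonic function $H\in\C^j$, and a Killing vector $Q$ of the Euclidean plane. Consider
\be
\fl \F=\Big((\gamma^{ab}\E_{ab})\circ\Phi-H,\ \ (L\E)\circ\Phi-Q,\ \ (M\E)\circ\Phi,\ \ J\Big)\in(\C^j)^4\times\mathbb{R}^2
\label{F}
\ee
as a function of $\varepsilon$ and of the unknowns $(\tilde z,\tilde P,\varrho,H,Q,\mu_1,q-q_*,\beta)$. It vanishes at the {\em base point}, where $\tilde z=\tilde z_*$ and all the other variables are zero.

The map $\F$ is $C^1$ near the base point, although $\Phi$ is only in $\C^{j+1}$. To see this, note that the first two derivatives of $\tilde z\circ\Phi^{-1}$, composed with $\Phi$, are polynomials in $(\partial\Phi)^{-1}$, $\partial\tilde z$, $\partial^2\tilde z$ and the products
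\[
\partial\tilde z\;\partial^2X=\frac{\partial\tilde z}{r_3^2-r^2}\;(r_3^2-r^2)\,\partial^2X .
\]
The first factor is in $\C^j$ because $\partial\tilde z\in\C^{j+1}$ vanishes on $\partial\Omega$, and the second is in $\C^j$ by (\ref{gain}). So these products are bounded bilinear maps into $\C^j$. All the other operations in (\ref{F}) are substitutions into smooth functions, and integrals, which can be pulled back to fixed domains.

\begin{lemma}
\label{onto}
At the base point, the derivative of $\F$ with respect to the unknowns has a bounded right inverse.
\end{lemma}

\proof Denote variations by a dot, and let $z'=\dot{\tilde z}-\dot X\cdot\partial\tilde z_*$ be the variation of $z$ at a fixed point and fixed $\lambda$. By (\ref{gain}), $\dot X\cdot\partial\tilde z_*\in\C^{j+2}$. So $z'\in\C^{j+2}$ can replace $\dot{\tilde z}$ as an unknown, and by (\ref{jump}) its boundary conditions are
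\be
z'=0,\qquad\partial_rz'_0=\partial_rz_1'=\partial_rz_2'=0,\qquad\partial_rz_3'=\kappa\dot\varrho .
\label{bc}
\ee
The outer composition with $\Phi$ in (\ref{F}) contributes nothing, because (\ref{main}) holds at the base point. At $\varepsilon=0$, (\ref{core}) gives $L\Theta^\pm=\rmd P$. By (\ref{limit}), the equations to be solved at fixed $\lambda$ are therefore
\begin{eqnarray}
\Delta z_0'-\dot H=F_0,\label{l0}\\
\D z_1'-\partial_1\dot P-\dot Q_1=F_1,\label{l1}\\
\Delta z_2'-\partial_2\dot P-\dot Q_2=F_2,\label{l2}\\
\Delta z_3'-M\dot\Theta^-=F_3,\label{l3}
\end{eqnarray}
where $\dot P$ vanishes on $\partial\Omega$ and $\dot\Theta^-$ is linear in $\rmd\dot P$. In each of the following steps, the image of the chosen variation is subtracted from the data.

{\em Step 1.} At $\varepsilon=0$, $J$ depends only on $q$ and $\beta$. By (\ref{J0}), $\dot q$ and $\dot\beta$ can be chosen to produce any $\dot J$. They are not used again.

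{\em Step 2.} One can make $F_1$ and $F_2$ orthogonal in $L^2(\Omega)$ to the affine functions. The six-dimensional space of affine vector fields is spanned by the Killing vectors, the field $x$, and the gradients of harmonic quadratic forms. The first are produced by $\dot Q$, and the second by $\dot P=r_3^2-r^2$.

The last ones are produced by $\dot\mu_1$. At $\varepsilon=0$ this variation leaves the layers unchanged, so $\dot{\hat z}$ has zero Cauchy data at $r=r_2$. The corresponding variation of $L\E$ is
\[
(\D\dot{\hat z}_1,\ \Delta\dot{\hat z}_2)-r_2^{-2}\,\rmd\,\re(B\dot\mu_1\zeta^2),
\]
and it vanishes for $r_3<r<r_2$. Its product with an affine field can thus be integrated over $r<r_2$ instead of $\Omega$, and then the first term drops out. Its projection on the affine fields is therefore a non-zero multiple of $\rmd\,\re(B\dot\mu_1\zeta^2)$. Since $B\neq0$, all gradients of harmonic quadratic forms are obtained.

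{\em Step 3.} One can further make $F_2$ orthogonal to all harmonic polynomials. In this step rescale $\Omega$ to the unit disc. Solve $\Delta f=F_2$ with $f=0$ on $\partial\Omega$. By Green's identity and step 2,
\[
\partial_rf|_{\partial\Omega}=\re\sum_{l\geq2}f_l\,\rme^{\rmi l\theta},\qquad \int_\Omega F_2\,\zeta^l=\pi\bar f_l .
\]
The holomorphic function $\sum f_l\zeta^l$ is in $\C^{j+1}$, since its real part is. By (\ref{gain}), so is
\[
\dot P=(1-r^2)\,\re\sum_{l\geq2}2\rmi(l+1)f_l\,\zeta^{l-1}.
\]
This function vanishes on $\partial\Omega$ and has zero mean, so $\partial_1\dot P$ and $\partial_2\dot P$ are orthogonal to the affine functions. For $l\geq2$,
\[
\fl \int_\Omega\zeta^l\,\partial_2\dot P=-\rmi l\int_\Omega\dot P\,\zeta^{l-1}
=-2\pi l(l+1)\bar f_l\int_0^1(1-r^2)\,r^{2l-1}\rmd r=-\pi\bar f_l .
\]
So $F_2+\partial_2\dot P$ is orthogonal to all harmonic polynomials. The Dirichlet solution of (\ref{l2}) then has zero normal derivative, as (\ref{bc}) requires.

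{\em Step 4.} Equation (\ref{l1}) has become $\D z_1'=F_1$, with $F_1$ orthogonal to the affine functions. Extend $F_1$ by zero, and let $f$ be the logarithmic potential with $\Delta f=-F_1$. It is $C^1$ in the plane, and of class $C^{j+2,1/2}$ up to $\partial\Omega$ from both sides. Outside $\Omega$ it is harmonic and $O(r^{-2})$. Hence $f=\re(\rmd Y/\rmd\zeta)$ there, for a single-valued holomorphic function $Y=Y_1+\rmi Y_2$. Extend $Y$ into $\Omega$ with class $C^{j+3,1/2}$, by a bounded linear extension operator. The $C^1$ tensor
\[
(z_1')_{ab}=2fI_{ab}-\partial_aY_b-\partial_bY_a
\]
vanishes outside $\Omega$ by the Cauchy--Riemann equations, so it has zero Cauchy data. It solves the equation, because $\D$ annihilates symmetrised gradients.

{\em Step 5.} To solve (\ref{l0}), take the Dirichlet solution of $\Delta f=F_0$. Cancel its normal derivative by adding $r_3^2-r^2$ times a harmonic function in $\C^{j+1}$. The added term is in $\C^{j+2}$ by (\ref{gain}), and its Laplacian is harmonic and defines $\dot H$. Finally, solve the Dirichlet problem for (\ref{l3}), and define $\dot\varrho\in\C^{j+1}$ by (\ref{bc}).

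All these operations are linear and bounded. \qed

The implicit function theorem, applied on the range of this right inverse, gives a solution of $\F=0$ for every small $\varepsilon$, at distance $O(\varepsilon)$ from the base point.

\subsection{Recovering the whole set of equations}
It remains to show that, for small $\varepsilon>0$, the multipliers and $\E_{ab}$ vanish in the inner core. There $\E$ is divergence free, by the Bianchi identity and (\ref{core}), and $\E_{Aa}=0$. On the boundary $\E_{ab}\nu^b=0$, by continuity with the outer core. So (\ref{div}) gives, for every vector field $Y$,
\[
\int_{\Phi(\Omega)}\alpha\,\E^a{}_bD_aY^b\,\vol=-\frac12\int_{\Phi(\Omega)}\alpha\,\E^{AB}Y^b\partial_bG_{AB}\,\vol .
\]
Since $\F=0$, one has $\E^{AB}=O(|Q|)$ and $\frac12\E^{AB}\rmd G_{AB}=\varepsilon Q+O(\varepsilon^2|Q|)$. Also $\alpha-1$, $\gamma-I$ and $\Phi-{\rm id}$ are $O(\varepsilon)$ in $C^1$. Let $Z$ be the Euclidean trace-free part of $\E_{ab}\circ\Phi$, and put $\eta=\|H\|_{L^2}+\|Z\|_{L^2}$. Pulling back to $\Omega$ yields
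\be
\fl \left|\int_\Omega\Big(\frac12H\,\partial_aY_a+Z_{ab}\,\partial_aY_b+\varepsilon\,Q\cdot Y\Big)\rmd^2x\right|
\leq C\left(\varepsilon\eta+\varepsilon^2|Q|\right)\|Y\|_{W^{1,2}},
\label{weak}
\ee
where $C$ denotes constants independent of $\varepsilon$.

Three choices of $Y$ are now made. For $Y=Q$ the first two terms vanish, and one obtains $|Q|\leq C\eta$. Next let $Y_1+\rmi Y_2$ be holomorphic with $\partial_aY_a=H$ and $\|Y\|_{W^{1,2}}\leq C\|H\|_{L^2}$, which is possible because $H$ is harmonic. The term with $Z$ vanishes, and so $\|H\|_{L^2}\leq C\varepsilon\eta$. Lastly let $Y_1+\rmi Y_2=4\partial_\zeta f$, where $\Delta f=Z_{11}+\rmi Z_{12}$ and $f=0$ on $\partial\Omega$. The trace-free symmetrised gradient of $Y$ is then $Z$, and $\|Y\|_{W^{1,2}}\leq C\|Z\|_{L^2}$. This gives $\|Z\|_{L^2}\leq C\varepsilon\eta$. Altogether $\eta\leq C\varepsilon\eta$, so $\eta=0$ and $Q=0$ for small $\varepsilon$. Hence $\E=0$ everywhere.

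Only the one-forms $\A^A$ are still missing. Write the right-hand side of (\ref{twist}) as $\varphi^A r\,\rmd r\wedge\rmd\theta$. The functions $\varphi^A$ are continuous and piecewise $C^{j+1}$, and vanish outside $\Sigma_0$. The four matching curves are $C^{j+1}$ graphs over $\theta$. Therefore
\[
\left(\int_0^r\varphi^A(r',\theta)\,r'\rmd r'\right)\rmd\theta
\]
is a primitive which is $C^1$, piecewise $C^{j+1}$ and regular at the origin. Outside $\Sigma_0$ it equals $\rmd f^A$ for a periodic function $f^A(\theta)$, because $J^A=0$. Subtracting $\rmd(\chi f^A)$ gives one-forms $\A^A=O(\varepsilon^2)$ which satisfy (\ref{twist}) and vanish outside $\Sigma_0$.

With the rescaling undone, (\ref{metric}) is a piecewise $C^j$ solution on the original manifold. Property (i) follows from (\ref{ansatz}). Property (ii) follows from (\ref{vortex}), and from $b_A=2E_A^{(1)}\psi\neq0$ inside the first layer. This proves the theorem. \qed

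\section{Summary and conclusions}
Convective motions have no direct effect on the exterior of an isolated body \cite{vera}. It has been shown here that, for a perfect fluid with a given equation of state with thermal expansion, they need have no indirect effect either. Every analytic non-convective star shares its surface and its whole exterior with convective stars made of the same fluid. Consequently the exterior field and the equation of state do not decide whether a body is circular, and they give no bound on its convective speed other than the speed of light. Even an exactly Schwarzschild exterior is compatible with convection in nearly all of the volume.

The mechanism can be read from the proof. The circulation lowers the pressure in the ring, and by (\ref{positive}) the missing azimuthal stress has to be supplied by a relative rotation of the two parts of the core. The opposite senses of the two layers confine the non-circular terms of the metric. The remaining moments of the field are cancelled by the ellipticity of the ring, the pressure in the inner core and the shape of its boundary. In both corollaries the values of $(p,w)$ in the rings can be kept arbitrarily close to values taken in the original star, so strict energy conditions are preserved.

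The entropy is redistributed in the ring, and the theorem does not extend to all barotropic fluids. To see this, let $p=c\rho+{\rm const}$, where $\rho=w-p$ and $c\neq1/3$ is a constant. Under (i), the change in the Einstein tensor is a total derivative of compact support up to terms $O(\varepsilon)$. So the mean of $T-T_0$ over the section tends to zero. In the rest frame at $x_0$, with $\vec u$ the spatial part of the velocity,
\[
\sum_iT^{ii}-3c\,T^{00}={\rm const}+(1-3c)\,w|\vec u|^2 .
\]
The mean of $w|\vec u|^2$ must then tend to zero, whereas for the rings built above it has a positive limit.

The solutions contain vortex sheets and jumps of the entropy, and nothing is claimed about their stability or their total particle number. Whether the same cancellation can be achieved by a flow which is smooth everywhere is left open.

\end{document}
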